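\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjx}[thmx]{Conjecture}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tmf}{\operatorname{tmf}}
\newcommand{\Cok}{\operatorname{Cok}}

\begin{document}

\title{Exotic complex projective spaces from large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Kong and Xu showed that $\CP^n$ has an exotic smooth structure for a set of $n$ of density one, and for all $n\geq4$ in $266$ residue classes modulo $288$. We give a shorter proof of a statement containing both results: $\CP^n$ has an exotic smooth structure for every $n\geq4$, except possibly $n=30$ and $n=80$. The idea is to let the prime grow like $n^{1/3}$ and to use products of the classical elements $\beta_i$.
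\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{exotic $\CP^n$} is a smooth manifold that is homeomorphic to $\CP^n$ without being diffeomorphic to it. This paper concerns the following conjecture.

\begin{conjx}[Hou--Kong--Xu \cite{HKX}]\label{conj}
An exotic $\CP^n$ exists whenever $n\geq4$.
\end{conjx}

Farrell--Jones \cite{FJ} settled the dimensions $n=5,9,13,\dots$, and the cases $n\leq8$ are known; see Kasilingam \cite{Ka}. Further arithmetic progressions come from the work of Bauer--Quigley \cite{BQ} and Basu--Biswas \cite{BB}. The strongest results so far are the two main theorems of \cite{HKX}. The first proves the conjecture on a set of natural density one. The second proves it for every $n\geq4$ whose residue modulo $288$ is not among
\begin{equation}\label{eq:residues}
\begin{gathered}
16,\ 18,\ 26,\ 30,\ 74,\ 79,\ 80,\ 84,\ 112,\ 146,\ 159,\\
160,\ 170,\ 174,\ 175,\ 176,\ 180,\ 218,\ 234,\ 242,\ 255,\ 256.
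\end{gathered}
\end{equation}

Our first result implies the density theorem. Its proof uses only primes $p\geq53$ and classical homotopy theory.

\begin{thmx}\label{thm:large}
An exotic $\CP^n$ exists for every $n\geq300000$.
\end{thmx}

A finite check then gives our second result. Since $30$ and $80$ occur in \eqref{eq:residues}, it implies the congruence theorem in full.

\begin{thmx}\label{thm:all}
An exotic $\CP^n$ exists for every $n\geq4$ with $n\neq30,80$.
\end{thmx}

We do not decide the two remaining cases of Conjecture~\ref{conj}.

\subsection{Method}
The outline is that of \cite{HKX}. One takes $x\in\pi_{2m}S^0$, shows that its pullback $q^*x$ along the collapse $q\colon\CP^m\to S^{2m}$ is nonzero, and extends this class over further cells. Each $x$ then accounts for an interval of dimensions beginning at $m$.

The difference lies in the choice of $x$. At a prime $p\geq5$, a product of $k$ elements $\beta_i$ whose indices sum to $s$ has
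\[
m=s(p^2-1)-kp.
\]
For $1\leq k\leq p$, consecutive values of $m$ are at most $p$ apart. Once $s>2p$, the products with $k\geq2$ that we use are killed by $\alpha_1$, so each accounts for $2p-2$ dimensions and the intervals overlap. Their pullbacks are detected by the derivation $v_2^p\,\partial/\partial v_3$ of $\F_p[v_2,v_3]$. In this way one prime handles every $n$ from about $2p^3$ to about $3p^3$, and Theorem~\ref{thm:large} follows.

No density estimate is needed. Nor are the differentials and hidden extensions in the $\tmf$-cohomology of projective spaces computed in \cite{HKX}, or the forthcoming $2$-primary beta families quoted there. The primes $2$ and $3$ enter only for finitely many $n$, through published results.

Some ingredients are borrowed. Parts (i) and (iii) of Theorem~\ref{thm:top} are essentially in \cite{HKX}; our proof of Lemma~\ref{lem:transfer} rewrites their argument, which builds on Miller \cite{Mi}, in $K$-theory. Lee \cite{Le} detected products $\beta_1^r\beta_i$ in the sphere in a similar range of indices, and restriction to $\F_p[t]/t^p$ is a standard way to see powers of $\beta_1$. Lemma~\ref{lem:relation} goes back to Toda and Oka \cite{To,OT}. Powers of $\beta_1$ on the top cell of $\CP^m$ were studied in \cite{BB}.

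\subsection{Organization}
Section~\ref{sec:smooth} recalls the smoothing theory. Section~\ref{sec:top} detects classes on the top cell, and Section~\ref{sec:large} extends them and proves Theorem~\ref{thm:large}. Sections~\ref{sec:odd} and~\ref{sec:two} treat the dimensions below $300000$.

Throughout, $[a,b]$ is an interval of integers, $\pi^*$ is reduced stable cohomotopy, and $\cE$ is the set of $n\geq3$ for which an exotic $\CP^n$ exists. We write $L$ for the tautological line bundle, so that $\CP_m^n=\CP^n/\CP^{m-1}$ is the Thom space of $mL$ over $\CP^{n-m}$. At a given prime $p$ we put $Q=p^2-1$.

\section{Smoothings and stable cohomotopy}\label{sec:smooth}

The following criteria are known; compare \cite{HKX}.

\begin{prop}\label{prop:smooth}
Let $n\geq3$.
\begin{enumerate}
\item If $[\CP^n,Top/O]\neq0$, then $n\in\cE$.
\item If $\pi^0(\CP^n)_{(p)}\neq0$ for an odd prime $p$, then $n\in\cE$.
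\item Suppose that a nonzero element of $\pi^0(\CP^n)_{(2)}$ vanishes on $\CP^{m-1}$, and that $[m,n]$ contains no number $2^r-1$. Then $[\CP^n,Top/O]_{(2)}\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Both $[\CP^n,Top/O]$ and $[\CP^n,SG]$ inject into $[\CP^n,G/O]$ \cite{Bru}. By Kirby--Siebenmann \cite{KS}, a nonzero element of the first group is therefore represented by a homeomorphism $M\to\CP^n$, with $M$ smooth, whose smooth normal invariant is nonzero. Such a map is not homotopic to a diffeomorphism. Every self-equivalence of $\CP^n$ is homotopic to the identity or to conjugation, so $M$ is exotic. This proves (i).

The equivalence of spaces $Q_0S^0\simeq SG$ identifies $\pi^0(\CP^n)_{(p)}$ with $[\CP^n,SG]_{(p)}$ as a pointed set. It remains to see that the given class dies in $[\CP^n,G/Top]_{(p)}$. For odd $p$ this group is torsion free, which gives (ii). The space $(G/Top)_{(2)}$ is a product of the spaces $K(\Z_{(2)},4i)$ and $K(\F_2,4i-2)$, and the mod $2$ fundamental classes can be chosen to vanish on $SG$ outside the degrees $2(2^r-1)$ \cite{BMM}. In (iii) the integral components vanish because they are torsion, and the mod $2$ components vanish by hypothesis.
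\end{proof}

\section{Detection on the top cell}\label{sec:top}

We work $p$-locally, and write $F^r$ for the classes of Adams--Novikov filtration at least $r$. Standard facts about $BP$ and the Adams--Novikov spectral sequence are taken from \cite{Ra}. The element $\beta_{i/j}$ has filtration two and lies in the stem $2m$ with
\[
m=iQ-j(p-1)-1.
\]
As usual $\beta_i=\beta_{i/1}$.

\begin{theorem}\label{thm:top}
Let $m\geq2$ and $x\in\pi_{2m}S^0$. Then $q^*x\neq0$ in $\pi^0(\CP^m)$ in each of the following cases.
\begin{enumerate}
\item $p$ is odd and $x\notin F^4$.
\item $p\geq5$ and $x$ is a product of $k\leq p$ elements $\beta_i$ with indices prime to $p$, whose sum $s$ satisfies $s-k<p\rho$. Here $\rho\in[0,p-1]$ is the residue of $-s$ modulo $p$.
\item $p=2$, and either $m$ is odd and $x\notin F^4$, or $4\mid m$ and $x\notin F^4+\eta\,\pi_{2m-1}S^0$.
\end{enumerate}
\end{theorem}

At an odd prime, $\CP_m^n$ splits stably according to the dimensions of its cells modulo $2(p-1)$ \cite{MNT}. We denote by $Y_m^n$ the summand containing the bottom cell.

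\subsection{The $1$-line}
For a finite complex $X$ with cells in positive even dimensions, put $E(X)=\Ext^{1,2}_{BP_*BP}(BP_*X,BP_*)$. A class $f\in\pi^{-1}(X)$ has an image in $E(X)$, which vanishes exactly when $f\in F^3$. The functor $E$ is left exact, and the complex $e$-invariant embeds $E(X)$ in $\widetilde K(X)\otimes\mathbb Q/\Z_{(p)}$. With $B_r$ the Bernoulli numbers, the computation of the $1$-line of the sphere reads as follows.
\begin{itemize}
\item For $p$ odd, $E(S^{2\ell})$ is generated by $B_{\ell+1}/(\ell+1)$.
\item For $p=2$ and $\ell$ odd, $B_{\ell+1}/(\ell+1)$ generates the kernel of $\alpha_1$ on $E(S^{2\ell})$.
\item For $p=2$ and $\ell$ even, $E(S^{2\ell})$ is generated by $1/2$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $f\in\pi^{-1}(\CP^{m-1})$. After subtracting a class defined on $\CP^\infty$, we have $e(f)=0$ if $p$ is odd, and $e(f)|_{\CP^{m-2}}=0$ if $p=2$.
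\end{lemma}

\begin{proof}
Put $u=L-1$ and $y=\log(1+u)$. Let $\tau\in\pi^{-1}(\CP^\infty)$ be the reduced circle transfer, that is, the attaching map onto the bottom cell of the Thom spectrum of $-L$, restricted to the summand $\CP^\infty$ of $\CP^\infty_+$. The rational and $K$-theoretic Thom classes of $-L$ are $1/y$ and $1/u$. So, up to sign,
\[
e(\tau)=\frac1y-\frac1u-\frac12=-\sum_{r\geq1}\frac{B_{r+1}}{(r+1)!}\,y^r .
\]
If $\psi_a$ classifies $L^{\otimes a}$, then $\psi_a^*y=ay$. Taking an $\ell$th finite difference in $a$ gives
\begin{equation}\label{eq:first}
e\Bigl(\sum_{a=0}^{\ell}(-1)^{\ell-a}\binom{\ell}{a}\psi_a^*\tau\Bigr)=-\frac{B_{\ell+1}}{\ell+1}\,u^\ell+\cdots .
\end{equation}
At $p=2$, the congruence $\log(1+2w)/2w\equiv1+w\pmod2$ shows that the coefficient of $u^i$ in $e(\tau)$ has valuation $-i-1$. Hence
\begin{equation}\label{eq:second}
e(2^\ell\tau)=\tfrac12u^\ell+\cdots .
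\end{equation}

Now let $cu^\ell$ be the lowest term of $e(f)$, so that $c\in E(S^{2\ell})$. If $p=2$ and $\ell\leq m-2$ is odd, then $\alpha_1c=0$, because the next cell is attached by $\eta$. Thus \eqref{eq:first} or \eqref{eq:second} removes the lowest term throughout the stated range, and we conclude by induction on $\ell$.
\end{proof}

\subsection{A quotient of $BP_*BP$}
Let $p\geq5$, and put
\[
R=BP_*/(p,v_1),\qquad
\Gamma=BP_*BP/(p,v_1,t_1^p,t_2,t_3,\dots)=R[t]/t^p,\qquad t=t_1 .
\]
The formal group law $F$ over $R$ is additive below degree $p^2$, and $(t\otimes1,1\otimes t)^{2p-1}=0$. So $(t\otimes1)+_F(1\otimes t)=t\otimes1+1\otimes t$. The formula $\sum^F\Delta t_i=\sum^Ft_i\otimes t_j^{p^i}$ then shows that $(R,\Gamma)$ is a quotient Hopf algebroid, with $t$ primitive.

On a $\Gamma$-comodule $M$, the coefficient of $t$ in the coaction is an operator $\partial$ of degree $-2(p-1)$ with $\partial^p=0$, and it obeys the Leibniz rule over $R$. Let $b$ be the class of $\sum_{0<j<p}\frac1p\binom pj\,t^j\otimes t^{p-j}$. The usual periodic resolution gives
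\begin{equation}\label{eq:ext}
\Ext^{2k}_\Gamma(R,M)=(\ker\partial/\partial^{p-1}M)\,b^k,\qquad k\geq1.
\end{equation}
Since $\eta_R(v_3)\equiv v_3+v_2t_1^{p^2}-v_2^pt_1$ modulo $(p,v_1)$, we have
\begin{equation}\label{eq:derivation}
\partial=\pm v_2^p\,\frac{\partial}{\partial v_3}\qquad\text{on }\F_p[v_2,v_3]\subset R .
\end{equation}

\begin{lemma}\label{lem:image}
The ring map $\Ext_{BP_*BP}(BP_*,BP_*)\to\Ext_\Gamma(R,R)$ sends $\beta_i$ to $\pm i\,v_2^{i-1}b$.
\end{lemma}

\begin{proof}
Put $\theta=t_1^p-v_1^{p-1}t_1$, so that $\eta_R(v_2)\equiv v_2+v_1\theta$ modulo $p$. By definition $\beta_i$ is represented by $(1\otimes c-\Delta c+c\otimes1)/p$, where $c=\sum_{j\geq1}\binom ijv_2^{i-j}v_1^{j-1}\theta^j$. Modulo $(p^2,v_1,t_1^p\otimes1,1\otimes t_1^p)$ both $\theta\otimes1$ and $1\otimes\theta$ vanish, while $\Delta c\equiv iv_2^{i-1}(t_1\otimes1+1\otimes t_1)^p$. Divide by $p$.
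\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Suppose that $q^*x=0$. Then $x=fh$, where $h\colon S^{2m}\to\Sigma\CP^{m-1}$ is the suspended attaching map and $f\in\pi^{-1}(\CP^{m-1})$. Classes defined on $\CP^\infty$ vanish on $h$, so we may normalize $f$ as in Lemma~\ref{lem:transfer}.

In case (iii), the image of $f$ in $E(\CP^{m-1})$ comes from some $c\in E(S^{2m-2})$. The component of $h$ on the top cell is $(m-1)\eta$, so the class of $x$ on the $2$-line is $(m-1)\alpha_1c$. For odd $m$ this is zero. For $4\mid m$, the class $c$ is realized by the image of $J$ in $\pi_{2m-1}S^0$. Both conclusions contradict the hypothesis.

For odd $p$ we have $f\in F^3$. The connecting map $\CP_m^n\to\Sigma\CP^{m-1}$ extends $h$ and is zero in $BP$-homology. Hence
\begin{equation}\label{eq:extends}
x\text{ extends to a class in }F^4\pi^0(\CP_m^n)\text{ for every }n\geq m .
\end{equation}
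Taking $n=m$ proves (i).

In case (ii), put $N=s-k$ and $Y=Y_m^{m+\rho(p-1)}$. Since $m=sQ-kp$, we have $m\equiv\rho\pmod p$ and $m\equiv-k\pmod{p-1}$. By sparseness, $\pi^0(Y)$ is concentrated in filtrations congruent to $2k$ modulo $2(p-1)$. As $k\leq p$, the extension \eqref{eq:extends} lies in $F^{2k}\pi^0(Y)$. Choose a representative on the $2k$-line of the $E_2$-page. Its restriction to the bottom cell is the given product of the $\beta_i$. Indeed, in the sphere a differential hitting the $2k$-line would start in filtration at most one, where every class is a permanent cycle.

We now pass to $\Gamma$. The comodule $BP^*(Y)/(p,v_1)$ is free over $R$ on the classes $y_i=z^{m+i(p-1)}$, $0\leq i\leq\rho$, where $z$ is the orientation. For degree reasons $\partial$ acts on them as $\pm P^1$ does:
\[
\partial y_i=\pm(\rho-i)y_{i+1}\quad(i<\rho),\qquad \partial y_\rho=0 .
\]
By \eqref{eq:ext} and Lemma~\ref{lem:image}, there is a homogeneous element $\sum r_iy_i$ of $\ker\partial$ with $r_0\equiv v_2^N$ modulo $\partial^{p-1}R$. Its coefficients satisfy $\partial r_{i+1}=\mp(\rho-i)r_i$ for $i<\rho$. Therefore $v_2^N=\partial^\rho r$ for some $r\in R$. Since $N<p\rho\leq p^2-p$,
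\[
|r|=2NQ+2\rho(p-1)<2(p^2-p)Q<|v_4| .
\]
So $r\in\F_p[v_2,v_3]$, and \eqref{eq:derivation} shows that $v_2^{p\rho}$ divides $v_2^N$. This contradicts $N<p\rho$.
\end{proof}

\section{Large dimensions at $p\geq5$}\label{sec:large}

\begin{theorem}\label{thm:interval}
For every prime $p\geq5$ and every $a\in[2,p-2]$, the set $\cE$ contains
\[
G_p(a)=\bigl[\,apQ-p^2+p-1,\ (a+1)(p-1)Q-2\,\bigr].
\]
\end{theorem}

\subsection{Extending from the top cell}

\begin{lemma}\label{lem:extend}
Let $p$ be odd, and let $x\in\pi_{2m}S^0$ satisfy $q^*x\neq0$. Then $[m,m+\lambda-1]\subset\cE$, where
\[
\lambda=\begin{cases}
p-1&\text{always},\\
2(p-1)&\text{if }\alpha_1x=0,\\
p(p-1)^e&\text{if }px=0\text{ and }p^e\mid m,\text{ with }e=1\text{ or }2 .
\end{cases}
\]
\end{lemma}

The third case is used only in Section~\ref{sec:odd}.

\begin{proof}
It suffices to extend $x$ over $Y=Y_m^{m+\lambda-1}$. The resulting class on $\CP^{m+\lambda-1}$ restricts to $q^*x$, so Proposition~\ref{prop:smooth}(ii) applies in each intermediate dimension. In the first case $Y$ is a sphere, and in the second it is the cone on a multiple of $\alpha_1$.

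In the third case $x$ extends over $\Sigma^{2m}S^0/p$, so we need a map $Y\to\Sigma^{2m}S^0/p$ of degree one on the bottom cell. The coaction sends $z$ to $z(1+O(z^{p-1}))$, and $\lambda\leq p^e(p-1)$. Hence $z^m$ is primitive in $BP^*(Y)/p$. By sparseness, an Adams--Novikov differential on it lands in filtration at least $2p-1$, in a group built from the $E_2$-page of $S^0/p$ in stems below $2p(p-1)^2-1$. That page is zero there, by the standard vanishing line $\Ext^{2j+\varepsilon,d}=0$ for $d<2(p-1)(pj+\varepsilon)$, $\varepsilon=0,1$. So $z^m$ is realized by the required map.
\end{proof}

\begin{lemma}\label{lem:relation}
For $p\geq5$ and $i\geq3$, we have $\alpha_1\beta_{p-1}\beta_i=0$.
\end{lemma}

\begin{proof}
The Smith--Toda complex $V=V(1)$ is a homotopy commutative and associative ring spectrum \cite{Ok}, and $\beta_i$ is the projection of $v_2^i\in\pi_*V$ to the top cell. The element $\gamma_1$ factors through $V(2)$, so it is the projection of a class $g\in\pi_*V$ with $v_2g=0$. Moreover $\gamma_1$ is a unit multiple of $\alpha_1\beta_{p-1}$ \cite{To,OT}.

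Since $p$ and $v_1$ vanish in $\pi_*V$, the ring $\pi_*(V\wedge V)$ is an exterior algebra over $\pi_*V$ on two odd classes, which generate the kernel of the multiplication map. Thus $(v_2\wedge1-1\wedge v_2)^3=0$, and $v_2^i\wedge1$ is a multiple of $1\wedge v_2$. It follows that $v_2^i\wedge g=0$. Projecting to the top cell gives $\beta_i\gamma_1=0$.
\end{proof}

\subsection{Overlapping intervals}
Let $p\geq5$ and $s\geq1$, and let $\rho\in[0,p-1]$ be the residue of $-s$. For each $k$ with $1\leq k\leq\min(s,p)$ and $s-k<p\rho$, form the interval
\begin{equation}\label{eq:bars}
[\,sQ-kp,\ sQ-kp+\lambda-1\,],\qquad
\lambda=\begin{cases}2(p-1)&\text{if }k\geq2\text{ and }s-k\geq p,\\ p-1&\text{otherwise}.\end{cases}
\end{equation}
Let $A_p(s)$ be the union of these intervals.

\begin{prop}\label{prop:A}
$A_p(s)\subset\cE$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:top}(ii) and Lemma~\ref{lem:extend}, we need a product of $k$ elements $\beta_i$, with indices prime to $p$ and summing to $s$, which is killed by $\alpha_1$ when $\lambda=2(p-1)$. Take
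\[
\begin{array}{lll}
\beta_i\beta_1^{k-1},& i=s-k+1,&\text{if }\lambda=p-1,\\[2pt]
\beta_{p-1}\beta_i\beta_1^{k-2},& i=s-k-p+3,&\text{if }\lambda=2(p-1).
\end{array}
\]
If $p\mid i$, replace $\beta_i\beta_1$ by $\beta_{i-1}\beta_2$. A factor $\beta_1$ is then available. In the first row, $k=1$ and $p\mid i$ would give $\rho=0$. In the second row, $k=2$ and $p\mid i$ would give $\rho=1$. Both contradict $s-k<p\rho$. The product in the second row is killed by $\alpha_1$, by Lemma~\ref{lem:relation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By theorems of Smith, Oka and Zahler (see \cite{Ra}), $\beta_{ap/j}$ detects a homotopy class of order $p$ whenever $a\geq1$, $1\leq j\leq p$ and $(a,j)\neq(1,p)$. For $a\geq2$, Theorem~\ref{thm:top}(i) and Lemma~\ref{lem:extend} give $[apQ-p^2+p-1,apQ-2]\subset\cE$.

Next let $s=ap+i$ with $1\leq i\leq p-1-a$. Then $\rho=p-i\geq a+1$, so $p\leq s-k<p\rho$ for all $k\in[1,p]$. The intervals \eqref{eq:bars} with $k\geq2$ have length at least $p$, and the one with $k=1$ ends at $sQ-2$. Therefore
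\[
A_p(s)\supset[sQ-p^2,sQ-2]=[(s-1)Q-1,sQ-2].
\]
These blocks are adjacent, and the last has $s=(a+1)(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Consecutive primes $53\leq p<p'$ satisfy $p'\leq9p/8$ \cite{Bre}. Hence $2p'^3<2.85\,p^3<3(p-1)(p^2-1)$, so $G_p(2)$ meets $G_{p'}(2)$. The interval $G_{53}(2)$ begins at $294891$.
\end{proof}

\section{Small dimensions at odd primes}\label{sec:odd}

\begin{theorem}\label{thm:odd}
Every $n\geq4$ outside $\cE$ belongs to
\[
[4,18]\cup\{27,28,30\}\cup[32,36]\cup\{75,80\}\cup[99,102]\cup\{147,882\}.
\]
\end{theorem}

\subsection{The intervals}
We first make the available subsets of $\cE$ explicit. For $s\leq2p-2$ with $s\neq p$, the condition $s-k<p\rho$ always holds. With $\mu=\min(s,p)$, formula \eqref{eq:bars} gives
\begin{equation}\label{eq:holes}
A_p(s)\supset[sQ-\mu p,\ sQ-2]\setminus\{\,sQ-1-kp:\ \max(1,s-p)\leq k<\mu\,\}.
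\end{equation}
Outside this range we use only
\[
A_5(13)=[287,299],\qquad A_5(17)=[383,400],\qquad A_7(19)=[863,881].
\]

The third case of Lemma~\ref{lem:extend} applies to $\beta_{ap}$ with $e=1$. Together with the other $\beta_{ap/j}$, it shows that for $p\geq5$ the set $\cE$ contains
\[
D_p(a)=[\,apQ-j(p-1)-1,\ apQ+p^2-2p-1\,],
\]
where $j=p$ if $a\geq2$ and $j=p-1$ if $a=1$. Applied to $\beta_{20}$ at $p=5$ with $e=2$, it gives $[475,554]\subset\cE$.

At $p=3$, Belmont--Shimomura \cite{BS} construct, for all $t\geq0$, classes of order three detected by $\beta_{9t+3/j}$ for $j\leq2$, by $\beta_{9t+6/j}$ for $j\leq3$, and by $\beta_{9t+9/j}$ for $j\leq8$. They have $m-72t=19,21,41,43,45,55,57,\dots,69$. In Lemma~\ref{lem:extend} we may take $\lambda=6$ at $21$ and $69$, $\lambda=12$ at $45$, and $\lambda=2$ elsewhere. Adding the dimensions of Farrell--Jones \cite{FJ}, we find that $\cE$ contains
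\[
P=\{5,9,13,\dots\}\ \cup\ \bigcup_{t\geq0}\bigl(72t+([19,26]\cup[41,74])\bigr).
\]

\subsection{Four further classes}

\begin{lemma}\label{lem:sporadic}
The dimensions $31$, $152$, $615$, $616$ and $904$ belong to $\cE$.
\end{lemma}

\begin{proof}
Let $p$ be odd, suppose that $x\in\pi_{2m}S^0$ has $q^*x=0$, and let $\rho$ be the residue of $m$ modulo $p$. By \eqref{eq:extends}, $x$ extends over $Y=Y_m^{m+\rho(p-1)}$. If $\rho\geq1$, the second cell of $Y$ is attached by a unit multiple of $\alpha_1$, so $\alpha_1x=0$.

If $c\rho=p-1$, we claim that $\beta_1x^c=0$. The class $x^c$ extends over $Z=Y^{\wedge c}$, so it is enough to show that $\beta_1$ vanishes on the bottom cell of $Z$. By the Cartan formula, $P^{p-1}$ is nonzero on the bottom class of $H^*(Z;\F_p)$. This class therefore generates a free summand over $T=\F_p[P^1]/(P^1)^p$, and for degree reasons it is a summand over the Steenrod algebra. In the Adams spectral sequence $\beta_1$ is represented, up to shifts, by the extension $\F_p\to T\to T\to\F_p$, and this pulls back to zero on $H^*Z$. The $E_2$-page of $Z$ has nothing of higher filtration in this degree, because the cells of $Z$ span only $2(p-1)^2$ dimensions and $\beta_1$ is the only class of the sphere in positive even stems up to its own. The claim follows.

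Consequently $q^*x\neq0$ in each row below, and Lemma~\ref{lem:extend} finishes the proof.
\[
\begin{array}{c|c|c|c|l}
p&x&m&\rho&\text{nonzero product}\\\hline
3&\beta_1\beta_2^2&31&1&\alpha_1\beta_1\beta_2^2\\
5&\beta_1^8&152&2&\beta_1^{17}\\
7&\beta_1^{15}&615&6&\beta_1^{16}\\
7&\beta_1^{22}&902&6&\beta_1^{23}
\end{array}
\]
The first two products are nonzero by Ravenel's computations at $3$ and $5$ \cite[Appendix~A3]{Ra}. The last two are nonzero because $\beta_1^{p^2-p-1}\neq0$ for $p\geq7$ \cite{LR}.
\end{proof}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{.47\linewidth}>{\raggedright\arraybackslash}p{.28\linewidth}@{}}
\toprule
Range&Sets used&Dimensions left over\\
\midrule
$[4,102]$&$A_5(2)$, $A_5(4)$, $A_7(2)$&$[4,37]$, $42$, $[47,75]$, $80$, $[95,102]$\\
$[103,218]$&$D_5(1)$, $A_5(6\text{--}8)$, $A_7(4)$&$138$, $147$, $152$, $157$, $[191,218]$\\
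$[219,382]$&$G_5(2)$, $A_5(13)$, $D_7(1)$, $G_5(3)$&none\\
$[383,628]$&$A_7(9\text{--}12)$, $A_5(17)$, $A_{11}(4)$, $[475,554]$, $D_5(5)$&$403$, $410$, $417$, $[575,578]$, $[615,628]$\\
$[629,964]$&$G_7(2)$, $A_7(19)$, $A_{11}(8)$, $A_{13}(6)$&$882$, $893$, $904$, $915$, $926$\\
$[965,1218]$&$G_7(3)$, $A_{11}(10)$, $A_{13}(7)$, $D_5(10)$&$1177$, $[1215,1218]$\\
$[1219,2398]$&$D_{11}(1)$, $A_{11}(12\text{--}20)$, $A_{13}(9\text{--}12)$, $D_{13}(1)$, $A_{23}(3)$&$1537$, $1689$, $1700$, $1853$\\
$[2399,3598]$&$A_{13}(15\text{--}16)$, $A_{19}(7)$, $G_{11}(2)$&none\\
$[3599,6046]$&$A_{13}(22\text{--}23)$, $D_5(31)$, $G_{11}(3)$, $G_{13}(2)$&none\\
$[6047,8578]$&$A_{17}(22\text{--}23)$, $A_{19}(17\text{--}18)$, $D_5(51)$, $G_{13}(3)$, $G_{11}(6)$, $A_{17}(30)$&$8401$, $8418$\\
$[8579,46462]$&$G_{13}(4)$, $G_{17}(2)$, $G_{19}(2)$, $G_{17}(4)$, $G_{19}(3)$, $G_{23}(2)$, $G_{19}(5)$, $G_{23}(3)$&none\\
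$[46463,47536]$&$A_{29}(56)$, $A_{31}(50)$, $A_{37}(35)$&none\\
$[47537,304702]$&$G_{19}(7)$, $G_{29}(2)$, $G_{31}(2)$, $G_{29}(3)$, $G_{31}(3)$, $G_{37}(2)$, $G_{41}(2)$, $G_{43}(2)$, $G_{47}(2)$&none\\
\bottomrule
\end{tabular}
\medskip
\caption{Covering the small dimensions. The symbol $A_p(s\text{--}s')$ stands for $A_p(s)\cup\dots\cup A_p(s')$.}
\label{tab:cover}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Theorem~\ref{thm:large}, only the ranges of Table~\ref{tab:cover} matter. In each row the listed sets contain the whole range apart from the last column. This is read off from the formulas above.

For example, take the range $[3599,6046]$. By \eqref{eq:holes}, the sets $A_{13}(22)$ and $A_{13}(23)$ contain $[3599,3862]$ apart from $3707$, $3720$ and $3733$. These lie in $D_5(31)=[3699,3734]$. The intervals $G_{11}(3)=[3849,4798]$ and $G_{13}(2)=[4211,6046]$ cover the rest.

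Deleting $P$ and the dimensions of Lemma~\ref{lem:sporadic} from the last column leaves only dimensions listed in the theorem.
\end{proof}

\section{The remaining dimensions at $p=2$}\label{sec:two}

In this section everything is localized at $2$.

\begin{theorem}\label{thm:two}
The set $\cE$ contains
\[
[4,19]\cup\{27,28\}\cup[32,36]\cup\{75\}\cup[99,103]\cup\{147\}\cup[880,883].
\]
\end{theorem}

We use ten classes $x_m\in\pi_{2m}S^0$. Let $x_8=\eta_4$ and $x_{32}=\eta_6$, which are detected by $h_1h_4$ and $h_1h_6$ in the Adams spectral sequence. The other eight are lifts of the following elements of $\pi_{2m}\tmf$, each of Adams--Novikov filtration exactly two \cite{Ba}:
\[
\begin{array}{c|cccc|cccc}
m&27&75&99&147&4&16&100&880\\\hline
&\nu^2\Delta^2&\nu^2\Delta^6&\nu^2\Delta^8&\nu^2\Delta^{12}&\epsilon&\epsilon\Delta&\epsilon\Delta^8&\epsilon\Delta^{73}
\end{array}
\]
The lifts exist by Behrens--Mahowald--Quigley \cite{BMQ}. We need their construction in one case. The complex $M=M(8,v_1^8)$ has cells in dimensions $0,1,17,18$ and a self-map $v_2^{32}$. There is a class $w\in\pi_{26}M$ such that $x_4$ and $x_{100}$ are the projections of $w$ and $v_2^{32}w$ to the top cell.

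We also use the splitting of spaces $SG\simeq J\times\Cok J$ \cite{MM} and the following entries from the tables of stable stems $\pi_i=\pi_iS^0$ and of homotopy spheres \cite{IWX,Ra}:
\begin{gather*}
\nu\pi_8=0,\qquad \pi_{12}=\pi_{29}=0,\qquad 2\pi_{16}=2\pi_{28}=0,\qquad 8\pi_{64}=0,\\
\pi_{54}J=0,\qquad \pi_i\Cok J=0\ \ (i=25,27,55),\qquad \pi_i(Top/O)=0\ \ (i=13,29).
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:top}(iii) gives $q^*x_m\neq0$ in all ten cases. For the classes coming from $\tmf$, this uses $\pi_{2m-1}\tmf=0$ for $m=4,16,100,880$. For $m=8,32$, every element of $F^4+\eta\pi_{2m-1}$ has Adams filtration at least three, by the Hopf invariant one theorem. We now extend the classes.

\emph{The case $m=27$.} The class $x_{27}$ lies in $\pi_{54}\Cok J$, so $\eta x_{27}=0$. It therefore extends over $\CP_{27}^{28}$.

\emph{The cases $m=4,16,100,880$.} As a real bundle over $\CP^3$, $2L\cong L\oplus\overline L$ is pulled back from the quaternionic Hopf bundle over $S^4$. So $\CP_m^{m+3}$ maps to the cone on $\frac m2\nu\colon S^{2m+3}\to S^{2m}$, with degree one on the bottom cell. Thus $x_m$ extends over $\CP_m^{m+3}$ provided that $\frac m2\nu x_m=0$. For $m\neq100$ this follows from $\nu\pi_8=0$ and $8\nu=0$. For $m=100$, the class $\nu w$ vanishes on the top cell of $M$, so it comes from $\pi_{29}$ of the $17$-skeleton. That group is built from $\pi_{12}$, $\pi_{28}$ and $\pi_{29}$, so it is killed by $2$. Hence $2\nu w=0$ and $2\nu x_{100}=0$.

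\emph{The cases $m=8,32$.} The stable spherical fibration of $L$ over $\CP^3$ has order $24$ \cite{AW}. So that of $8L$ over $\CP^4$ is $2$-locally pulled back from $S^8$, where it is classified by some $\gamma\in\pi_7$. Since $w_8(8L)=0$, we have $\gamma\in2\pi_7$. As before, $\CP_m^{m+4}$ maps to the cone on $\frac m8\gamma$. Since $\frac m8\gamma x_m=0$, the class $x_m$ extends over $\CP_m^{m+4}$. For $m=8$, choose $\eta_4$ in $\pi_{16}\Cok J$ and project its extension to $\Cok J$. It then extends over $\CP_8^{14}$, because the obstructions lie in $\pi_{25}\Cok J$ and $\pi_{27}\Cok J$.

Proposition~\ref{prop:smooth}(iii) now gives $[\CP^n,Top/O]_{(2)}\neq0$ for $n$ in
\[
[4,6],\ [8,14],\ [16,19],\ [27,28],\ [32,36],\ \{75\},\ \{99\},\ [100,103],\ \{147\},\ [880,883].
\]
Finally, the nonzero classes on $\CP^6$ and $\CP^{14}$ extend to $\CP^7$ and $\CP^{15}$, since $\pi_{13}(Top/O)$ and $\pi_{29}(Top/O)$ vanish at $2$. Apply Proposition~\ref{prop:smooth}(i).
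\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Theorem~\ref{thm:two} covers every dimension listed in Theorem~\ref{thm:odd} except $30$ and $80$.
\end{proof}

\begin{thebibliography}{BMM}

\bibitem[AW]{AW} J.~F. Adams and G.~Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. \textbf{61} (1965).

\bibitem[BB]{BB} S.~Basu and A.~Biswas, \emph{Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces}, arXiv:2610.10070.

\bibitem[Ba]{Ba} T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008).

\bibitem[BQ]{BQ} T.~Bauer and J.~D. Quigley, \emph{Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions}, arXiv:2603.23241.

\bibitem[BMQ]{BMQ} M.~Behrens, M.~Mahowald and J.~D. Quigley, \emph{The $2$-primary Hurewicz image of tmf}, Geom. Topol. \textbf{27} (2023); arXiv:2011.08956.

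\bibitem[BS]{BS} E.~Belmont and K.~Shimomura, \emph{Beta families arising from a $v_2^9$ self map on $S/(3,v_1^8)$}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2109.01059.

\bibitem[Bre]{Bre} R.~Breusch, \emph{Zur Verallgemeinerung des Bertrandschen Postulates, da\ss\ zwischen $x$ und $2x$ stets Primzahlen liegen}, Math. Z. \textbf{34} (1932).

\bibitem[Bru]{Bru} G.~Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. \textbf{46} (1971).

\bibitem[BMM]{BMM} G.~Brumfiel, I.~Madsen and R.~J. Milgram, \emph{PL characteristic classes and cobordism}, Ann. of Math. \textbf{97} (1973).

\bibitem[FJ]{FJ} F.~T. Farrell and L.~E. Jones, \emph{Complex hyperbolic manifolds and exotic smooth structures}, Invent. Math. \textbf{117} (1994).

\bibitem[HKX]{HKX} Y.~Hou, H.~J. Kong and Z.~Xu, \emph{Exotic smooth structures on complex projective spaces}, arXiv:2611.08406.

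\bibitem[IWX]{IWX} D.~C. Isaksen, G.~Wang and Z.~Xu, \emph{Stable homotopy groups of spheres: from dimension $0$ to $90$}, Publ. Math. IH\'ES \textbf{137} (2023).

\bibitem[Ka]{Ka} R.~Kasilingam, \emph{Diffeomorphism classification of smooth structures and tangential homotopy types of $\mathbb CP^m$ for $5\leq m\leq8$}, arXiv:2604.27521.

\bibitem[KS]{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem[Le]{Le} C.-N. Lee, \emph{Detection of some elements in the stable homotopy groups of spheres}, Math. Z. \textbf{222} (1996).

\bibitem[LR]{LR} C.-N. Lee and D.~C. Ravenel, \emph{On the nilpotence order of $\beta_1$}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994).

\bibitem[MM]{MM} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, 1979.

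\bibitem[Mi]{Mi} H.~Miller, \emph{Universal Bernoulli numbers and the $S^1$-transfer}, in Current trends in algebraic topology, CMS Conf. Proc. 2, 1982.

\bibitem[MNT]{MNT} M.~Mimura, G.~Nishida and H.~Toda, \emph{Localization of CW-complexes and its applications}, J. Math. Soc. Japan \textbf{23} (1971).

\bibitem[Ok]{Ok} S.~Oka, \emph{Multiplicative structure of finite ring spectra and stable homotopy of spheres}, in Lecture Notes in Math. 1051, Springer, 1984.

\bibitem[OT]{OT} S.~Oka and H.~Toda, \emph{Non-triviality of an element in the stable homotopy groups of spheres}, Hiroshima Math. J. \textbf{5} (1975).

\bibitem[Ra]{Ra} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[To]{To} H.~Toda, \emph{Algebra of stable homotopy of $Z_p$-spaces and applications}, J. Math. Kyoto Univ. \textbf{11} (1971).

\end{thebibliography}

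\end{document}
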